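# Inf-sup stability of unfitted Taylor–Hood elements up to the boundary, without stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzmán and Olshanskii proved a uniform inf-sup condition for Stokes elements on the union of the mesh cells that lie inside a domain Ω. Their result needs assumptions on this interior mesh, and the pressure on cut cells has to be controlled by a ghost penalty. We prove the uniform inf-sup condition on Ω itself, including arbitrarily small cut cells, with no stabilization, no aggregation and no assumption on the interior mesh. The result holds for Taylor–Hood elements of every degree, in every dimension, on every sufficiently fine shape-regular mesh. It covers no-slip conditions on piecewise affine level-set domains, no-slip conditions on arbitrary Lipschitz domains with weighted velocities, and traction conditions on $C^1$ domains. Three counterexamples show the limits of such results.

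## 1. Known results and the new theorem

### 1.1. Known results

Let a shape-regular simplicial mesh cover a Lipschitz domain Ω without fitting its boundary Γ. Let $\Omega_h^i$ be the interior of the union of the cells contained in Ω. For $d=2,3$ and small $h$, Guzmán and Olshanskii [1, Theorem 1] proved

$$
\theta\,\|q\|_{L^2(\Omega_h^i)}\le \sup_{v\in V_h\cap H^1_0(\Omega_h^i)^d}\frac{\int q\operatorname{div}v}{\|v\|_{H^1}}
\qquad\text{for } q\in Q_h,\ \int_{\Omega_h^i}q=0. \tag{1}
$$

This extends the $P_2$–$P_1$ result of Kirchhart, Gross and Reusken [2]. The proof needs two assumptions on the position and connectivity of the interior cells, and a weak inf-sup assumption. For three-dimensional Taylor–Hood elements, the latter is verified when every interior tetrahedron has three edges inside $\Omega_h^i$.

Estimate (1) gives no control on cut cells. The resulting bound on Ω [1, Corollary 1] therefore contains the pressure ghost penalty of [3].

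The estimate remains in current use, for example in [4]. The later cut-independent results that I know rely on one of three devices:

- penalty terms, as in φ-FEM [5] and in the recent analysis [6], which also treats unfitted traction boundaries;
- removal of the badly cut degrees of freedom by aggregation or extension [7, 8, 9];
- integration of the divergence constraint over the whole active mesh instead of Ω [10].

Unstabilized cut pairs have been tested numerically [11, 12]. The experiments in [12] show degenerating inf-sup constants for a pressure norm that includes a boundary term. I know of no previous proof of a cut-independent inf-sup condition for unstabilized Taylor–Hood elements in the norms of $H^1(\Omega)\times L^2(\Omega)$.

### 1.2. Setting

**Domain.** Let $d\ge2$, and let $\Omega=\{\phi>0\}\subset\mathbb R^d$ be nonempty, bounded and connected. We assume the following, with constants $L,\Lambda\ge1$ and $r_0>0$.

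> **(G)** The function φ is $L$-Lipschitz on $\mathbb R^d$. There is a Λ-Lipschitz vector field $m$ with $|m|\le L$ and $m\cdot\nabla\phi\ge1$ a.e. in $U=\{|\phi|<r_0\}$.

Then Ω is a Lipschitz domain. Conversely, every bounded Lipschitz domain satisfies (G). Take for φ the signed distance, and for $m$ a multiple of the inward directions of the boundary charts, glued by a partition of unity.

One part of the theorem also needs a flatness condition.

> **(F$_\eta$)** $|\nabla\phi-m|\le\eta$ a.e. in $U$.

A $C^1$ domain satisfies (G) and (F$_\eta$) for every $\eta>0$, with $L$ independent of η. Take a $C^1$ defining function with $|\nabla\phi|\ge2$ near Γ, and let $m$ be a smooth approximation of $\nabla\phi$. The piecewise affine interpolants of this function converge in $W^{1,\infty}$. For small $h$ they therefore satisfy both conditions with constants independent of $h$.

**Mesh.** Let $\mathcal T$ be a finite conforming mesh of closed simplices that covers Ω and whose cells all meet Ω. Write $h_T=\operatorname{diam}T$ and $h=\max h_T$. We assume that each $T$ contains a ball of radius $h_T/\kappa$, and that $h_T\le\kappa h_{T'}$ whenever $T\cap T'\neq\emptyset$. For cells of a shape-regular mesh of a box, the second property follows from the first after enlarging κ. Quasi-uniformity is not assumed.

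**Spaces.** Let $W^n$ be the space of continuous piecewise polynomials of degree at most $n$ on $\mathcal T$. The pressure space is $W^k$. The background velocity space $X$ is one of the following.

- *Taylor–Hood:* $X=(W^{k+1})^d$, with $k\ge1$.
- *MINI:* $k=1$, and $X$ is $(W^1)^d$ enriched by cell bubbles.
- *Bercovier–Pironneau:* $k=1$, $d\le3$, and $X$ consists of the continuous piecewise affine fields on the midpoint refinement of $\mathcal T$.

These are all the pairs with continuous pressure considered in [1].

We write $\|\cdot\|_G$ for the norm of $L^2(G)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. The *data* are $d,k,\kappa,L,\Lambda,r_0$ and an upper bound for $\operatorname{diam}\Omega$. Constants $C,c>0$ depend only on the data. In particular, φ and Ω may vary with the mesh.

### 1.3. Main result

**Theorem.** *There is $\eta=\eta(d,k,\kappa,L)>0$, and there are $\beta,h_0>0$ depending only on the data, such that the following holds. Let $h\le h_0$, and suppose we are in one of these cases:*

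- **(i)** *The pair is Taylor–Hood, φ is affine on each cell, and $V=X|_\Omega\cap H_0^1(\Omega)^d$.*
- **(ii)** *The pair is any of the three above, φ is any function satisfying (G), and $V=(\phi X)|_\Omega\subset H_0^1(\Omega)^d$.*
- **(iii)** *The pair is Taylor–Hood, (F$_\eta$) holds, and $V=X|_\Omega$.*

*Then*

$$
\beta\,\|q\|_{L^2(\Omega)}\le S(q):=\sup_{0\ne v\in V}\frac{\int_\Omega q\operatorname{div}v}{\|v\|_{H^1(\Omega)}} \tag{2}
$$

*for all $q\in W^k$ with $\int_\Omega q=0$ in cases (i) and (ii), and for all $q\in W^k$ in case (iii).*

Case (i) is exactly (1) with $\Omega_h^i$ replaced by Ω, for the level-set geometry commonly used in unfitted computations. Case (ii) treats every Lipschitz domain. It imposes the boundary condition by a weight, following Kantorovich; see [8, 5]. Case (iii) says that the plain restriction of the Taylor–Hood pair to a $C^1$ domain is stable.

None of the three assumptions of [1] is imposed, and neither is the condition on interior edges. Section 6 proves three complementary facts:

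- Without assumptions on the interior mesh, (1) is false.
- Cases (i) and (ii) are false for discontinuous pressures, whatever the velocity degree.
- Case (iii) is false for general Lipschitz domains.

The theorem does not address conditioning of the matrices or the dependence of β on $k$.

### 1.4. Idea of the proof

For a Lipschitz field $w$ and $p\in W^k$, integration by parts gives

$$
(p,\operatorname{div}(wp))=\frac12\int_\Omega p^2\operatorname{div}w+\frac12\int_\Gamma p^2\,w\cdot n, \tag{3}
$$

where $n$ is the outer normal. This is the identity behind the classical proof of Hardy's inequality.

The field $w=\phi m$ vanishes on Γ and has positive divergence near Γ. Thus $wp$ detects $p$ on a cut cell however small that cell is. We show that $wp$, or a close substitute, is a discrete velocity. Its $H^1$ norm involves $\|\phi\nabla p\|$. Near Γ this term is bounded by an inverse inequality that holds on every cut cell. Away from Γ we first smooth the pressure on Whitney balls.

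Besides standard interpolation and inverse estimates, we use one classical fact (Bogovskiĭ). If $B$ is a ball and $f\in L^2(B)$ has mean zero, then $f=\operatorname{div}u$ for some $u\in H_0^1(B)^d$ with $\|\nabla u\|_B\le C(d)\|f\|_B$.

## 2. Polynomials on cut cells

Let $\lambda_z$ be the hat function of the vertex $z$, and let $I^n$ be Lagrange interpolation into $W^n$. Let $\omega_T$ be the union of the cells meeting $T$, and put $\phi_T=\max_T\phi$.

Define $\mathsf h\in W^1$ by $\mathsf h(z)=\max_{T\ni z}h_T$. Then $\mathsf h\le h$, and there is $C_0=C_0(d,\kappa)\ge1$ such that

$$
h_T\le\mathsf h\le\kappa h_T,\qquad |\nabla \mathsf h|\le C_0\qquad\text{on } T .
$$

Finally, set $K_r=\{\phi\ge r\}$, $t_0=\min\{r_0/(4L^2),\,1/(2\Lambda L^2)\}$ and $r_*=t_0/2$.

**Lemma 1.** *For $x\in\Omega$ and $0\le t\le t_0$,*

$$
\phi(x+tm(x))\ge\min\{\phi(x)+t/2,\ r_0/4\}\ge t/2. \tag{4}
$$

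*For $0<r\le r_*$, the set $K_r$ is nonempty and connected.*

*Proof.* On $B(x,tL)$ we have $|\phi-\phi(x)|\le r_0/4$. This proves (4) when $\phi(x)\ge r_0/2$. Otherwise this ball lies in $U$, and $m(x)\cdot\nabla\phi\ge1-\Lambda tL^2\ge1/2$ a.e. in it. Again (4) follows.

The image of Ω under $x\mapsto x+t_0m(x)$ is thus a connected subset of $K_{r_*}$. By (4), each point of $K_r$ is joined to this subset by a segment in $K_r$. ∎

Let $G\subset\mathbb R^d$ and $\rho:G\to(0,\infty)$ be measurable, and fix $A\ge1$. Call a ball $B\subset G$ *admissible for* $x\in G$ if its radius is at least $\rho(x)/A$ and

$$
|y-x|\le A\rho(x),\qquad A^{-1}\le\rho(y)/\rho(x)\le A\qquad\text{for all } y\in B.
$$

**Lemma 2.** *(a) Let $f,p$ be measurable on $G$. Suppose each $x\in G$ has an admissible ball $B_x$ with $f(x)^2\le A|B_x|^{-1}\int_{B_x}p^2$. Then $\|f\|_G\le C(d,A)\|p\|_G$.*

*(b) Suppose each $x\in G$ has an admissible ball. Then $\|\rho\nabla p\|_G\le C(d,n,A)\|p\|_G$ for every polynomial $p$ of degree at most $n$.*

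*Proof.* In (a), admissibility gives

$$
f(x)^2\le C(d,A)\int_G \mathbf 1_{\{|x-y|\le A^2\rho(y)\}}\,\rho(y)^{-d}\,p(y)^2\,dy .
$$

Integrate in $x$ and use Fubini's theorem. Part (b) follows from (a) and the inverse inequality on a ball. ∎

**Lemma 3.** *For every cell $T$ and every polynomial $p$ of degree at most $k+1$,*

$$
\|\phi\nabla p\|_{T\cap\Omega}\le C\,(1+\phi_T/h_T)\,\|p\|_{T\cap\Omega}.
$$

*Proof.* Take $G=T\cap\Omega$ and $\rho=\min\{\phi,Lh_T\}$. For $x\in G$, the simplex

$$
x+\frac{\rho(x)}{2Lh_T}(T-x)
$$

lies in $T$ and has diameter $\rho(x)/(2L)$. On it, $|\rho-\rho(x)|\le\rho(x)/2$. Hence it lies in $G$, and its inscribed ball is admissible with $A=A(L,\kappa)$. Apply Lemma 2(b) and use $\phi\le(1+\phi_T/h_T)\rho$. ∎

The Bernstein basis of $W^k$ consists of the products $\lambda^\alpha=\prod_z\lambda_z^{\alpha_z}$. Here $|\alpha|=k$, and the vertices with $\alpha_z>0$ belong to a common cell. The next lemma says that this basis remains stable after cutting. For $k=1$ and planar cuts, a result of this kind is due to Reusken [13].

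**Lemma 4.** *Let $h\le t_0$. Assume that φ is affine on each cell, or that $k=1$. If $p=\sum_\alpha c_\alpha\lambda^\alpha$, then*

$$
|c_\alpha|\,\|\lambda^\alpha\|\le C\|p\|_{\Omega\cap\operatorname{supp}\lambda^\alpha}.
$$

*Proof.* *First suppose that φ is affine on each cell.* Fix $T$. Number its vertices $0,\dots,d$ so that the nodal value $\phi_0>0$ is the largest. For $i\ge1$ put

$$
\ell_i=\min\{1,\ \phi_0/(\phi_0-\phi_i)\},
$$

with $\ell_i=1$ if $\phi_i=\phi_0$. Since $\phi=\phi_0-\sum_{i\ge1}(\phi_0-\phi_i)\lambda_i$ on $T$, in the coordinates $\lambda_1,\dots,\lambda_d$ we have

$$
R:=\prod_{i=1}^d\Big[0,\frac{\ell_i}{2d}\Big]\ \subset\ T\cap\Omega\ \subset\ \prod_{i=1}^d[0,\ell_i].
$$

Write $\alpha=(\alpha_0,\alpha')$ and $\lambda_i=\ell_it_i$. Then

$$
\lambda^\alpha=\ell^{\alpha'}\,t^{\alpha'}(1-\ell\cdot t)^{k-|\alpha'|}.
$$

For every $\ell\in[0,1]^d$, the polynomials $t^{\alpha'}(1-\ell\cdot t)^{k-|\alpha'|}$ are linearly independent, because their lowest-order terms are distinct monomials. By compactness of $[0,1]^d$, their Gram matrices on $[0,1/(2d)]^d$ are uniformly positive definite. Hence

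$$
\|p\|_{T\cap\Omega}^2\ge c|R|\sum_\alpha(c_\alpha\ell^{\alpha'})^2\ge c\sum_\alpha c_\alpha^2\|\lambda^\alpha\|^2_{T\cap\Omega}.
$$

Sum over the cells in the support of $\lambda^\alpha$.

*Now suppose that $k=1$.* Fix a vertex $z$. Take $G=\Omega\cap\{\lambda_z>0\}$ and $\rho=\gamma\,\mathsf h(z)\lambda_z$, with a small constant $\gamma\le1/\kappa$. For $x\in G$ let

$$
y=x+\rho(x)m(x),\qquad B=B\big(y,\rho(x)/(4L)\big).
$$

By (4), each segment from $x$ to a point of $B$ lies in Ω. Its length is at most $2L\rho(x)$. Since $|\nabla\lambda_z|\le C/\mathsf h(z)$, we can fix γ so that $|\lambda_z-\lambda_z(x)|\le\lambda_z(x)/2$ on $B$.

A cell $T$ containing $y$ therefore has $z$ as a vertex. By shape regularity, $T\cap B$ contains a ball $B_x$ of radius $c\rho(x)$, and this ball is admissible. As $p$ is affine on $T$,

$$
p(z)^2\le C\,\frac{h_T^2}{\rho(x)^2}\,\frac1{|B_x|}\int_{B_x}p^2 .
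$$

Lemma 2(a), with $f=p(z)\lambda_z$, finishes the proof. ∎

## 3. Test functions that detect the cut cells

**Proposition 5.** *There is $\eta=\eta(d,k,\kappa,L)>0$ such that the following holds in each case of the Theorem, for $h$ small in terms of the data. For every $p\in W^k$ there is $v\in V$ with*

$$
\|v\|_{H^1(\Omega)}\le C\big(\|p\|+\|\phi\nabla p\|\big), \tag{5}
$$

$$
(p,\operatorname{div}v)\ge\frac14\|p\|^2-C_1\int_\Omega(\phi+h)\,p^2 , \tag{6}
$$

*where $C_1$ depends only on the data.*

### 3.1. Proof in cases (i) and (ii)

Let $m_h=I^1m$, so that $|m_h-m|\le\Lambda h$ and $|\nabla m_h|\le C$. Then

$$
\operatorname{div}(\phi m_h)=m_h\cdot\nabla\phi+\phi\operatorname{div}m_h\ge1-C(\phi+h)\quad\text{a.e. in }\Omega.
$$

In $U$ this follows from (G). Where $\phi\ge r_0$, it holds after enlarging $C$.

The field $v_0=\phi\,m_hp$ satisfies (5). It satisfies (6) by (3), since φ vanishes on Γ. For Taylor–Hood elements in case (ii) we have $v_0\in V$, and we are done.

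In the remaining situations Lemma 4 applies, and we use it to lower the degree by one. For each α choose a vertex $z_\alpha$ with $\alpha_{z_\alpha}>0$. If $p=\sum c_\alpha\lambda^\alpha$, set

$$
P=\sum_\alpha c_\alpha\,m(z_\alpha)\,\lambda^\alpha\in(W^k)^d,\qquad v=\phi P .
$$

In case (i), $v$ belongs to $(W^{k+1})^d$ and vanishes on Γ. In case (ii), $P\in X$. So $v\in V$ in both cases.

Write $v-v_0=\phi e$, where $e=P-m_hp$. On a cell $T$, the field $e$ is a polynomial of degree at most $k+1$, and $|e|\le\Lambda h_T\sum_\alpha|c_\alpha|\lambda^\alpha$. Lemma 4 gives $\|e\|_{T\cap\Omega}\le Ch_T\|p\|_{\omega_T\cap\Omega}$. By Lemma 3,

$$
\|\phi e\|_{T\cap\Omega}+\|\nabla(\phi e)\|_{T\cap\Omega}\le C(h_T+\phi_T)\|p\|_{\omega_T\cap\Omega}.
$$

The patches $\omega_T$ have bounded overlap, and $\phi_T\le\phi+2Lh$ on $\omega_T$. Therefore

$$
\|\phi e\|_{H^1(\Omega)}\le C\|p\|,\qquad |(p,\operatorname{div}(\phi e))|\le C\int_\Omega(\phi+h)p^2 .
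$$

Thus $v$ satisfies (5) and (6). ∎

### 3.2. Proof in case (iii)

We need a piecewise affine substitute for $\phi m$. We shall choose, in this order,

$$
\sigma\le\frac1{8L},\qquad \delta\le\sigma,\qquad \eta=\delta/8 .
$$

These numbers depend only on $d,k,\kappa,L$. Constants $C_*$ depend only on $d,\kappa,L$. Define

$$
s_z=\begin{cases}0&\text{if }-\delta\,\mathsf h(z)\le\phi(z)\le\sigma\,\mathsf h(z),\\ \phi(z)&\text{otherwise,}\end{cases}
$$

and

$$
s=\sum_zs_z\lambda_z,\qquad w=\sum_zs_z\,m(z)\lambda_z,\qquad v=wp\in V.
$$

At the vertices of a cell $T$,

$$
-\kappa\sigma h_T\le s_z-\phi(z)\le\kappa\delta h_T. \tag{7}
$$

In particular, $|w|+|\nabla w|\le C$.

Assume $h\le\min\{\eta/(2\Lambda),\,r_0/(8L)\}$. For each cell fix $x_T\in T$, and put $m_T=m(x_T)$ and $U_T=B(x_T,2h_T)$. Call $T$ *near* if $U_T\subset U$. On every other cell $\phi\ge r_0/2$, so all cells that meet Γ are near.

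If $T$ is near, then $|m-m_T|\le\eta$ on $U_T$. Conditions (G) and (F$_\eta$) give $|m_T|^2\ge1-L\eta$ and

$$
|\phi(x)-\phi(y)-m_T\cdot(x-y)|\le2\eta|x-y|\qquad(x,y\in U_T). \tag{8}
$$

**Step 1: the divergence.** On a near cell, (7) and (8) give $|\nabla s-m_T|\le C_*\sigma$. Fix σ so small that this implies $m_T\cdot\nabla s\ge3/4$. We have

$$
\operatorname{div}w=m_T\cdot\nabla s+\sum_zs_z\,(m(z)-m_T)\cdot\nabla\lambda_z ,
$$

and $|s_z|\le\phi+Lh$ on $T\cap\Omega$. Therefore

$$
\operatorname{div}w\ge\tfrac34-C(\phi+h)\quad\text{a.e. in }\Omega. \tag{9}
$$

On cells that are not near, (9) holds after enlarging $C$.

**Step 2: the boundary term.** Let $T$ meet Γ. By (8), φ increases strictly in the direction $m_T$ within $U_T$. Thus $\Gamma\cap U_T$ is a Lipschitz graph over a subset of $m_T^\perp$. Its unit tangent vectors τ satisfy $|m_T\cdot\tau|\le2\eta$. Consequently,

$$
m_T\cdot n\le-(|m_T|^2-4\eta^2)^{1/2}\le-\tfrac12,\qquad \mathcal H^{d-1}(\Gamma\cap T)\le C_*h_T^{d-1}.
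$$

In particular $m(z)\cdot n<0$ a.e. on $\Gamma\cap T$, for every vertex $z$ of $T$. If all vertices of $T$ have $s_z\le0$, it follows that $w\cdot n\ge0$ on $\Gamma\cap T$.

Suppose instead that $s_z>0$ at some vertex of $T$. Then $\phi(z)>\sigma h_T$, so $z+(\sigma/L)(T-z)\subset T\cap\Omega$. Equivalence of norms on polynomials gives

$$
h_T^{d}\|p\|^2_{L^\infty(T)}+h_T^2\|\nabla p\|_T^2\le C_\sigma\|p\|^2_{T\cap\Omega}, \tag{10}
$$

with $C_\sigma=C_\sigma(d,k,\kappa,L,\sigma)$. This estimate also holds if $T$ does not meet Γ.

By (8), $|I^1\phi-\phi|\le2\eta h_T$ on $T$. Hence (7) gives $s\le(2\eta+\kappa\delta)h_T$ on $\Gamma\cap T$. Moreover $|w-s\,m_T|\le L\eta h_T$ on $T$. Since $-L\le m_T\cdot n<0$, we obtain

$$
w\cdot n\ge-C_*\delta h_T\quad\text{on }\Gamma\cap T.
$$

By (10), the negative part of $p^2\,w\cdot n$ has integral at most $C_*C_\sigma\delta\|p\|^2_{T\cap\Omega}$ over $\Gamma\cap T$. Fix δ so that $C_*C_\sigma\delta\le1/4$. Then

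$$
\int_\Gamma p^2\,w\cdot n\ge-\tfrac14\|p\|^2 .
$$

Together with (3) and (9), this proves (6).

**Step 3: the norm.** It remains to bound $\||w|\nabla p\|_{T\cap\Omega}$. If $s_z>0$ at some vertex of $T$, use (10) and the bound $|w|\le L(\phi+Lh_T)$ on $T\cap\Omega$.

Otherwise $|w|\le L^2h_T\sum_{s_z<0}\lambda_z$ on $T$. So it suffices to prove

$$
h_T\|\lambda_z\nabla p\|_{T\cap\Omega}\le C\|p\|_{T\cap\Omega} \tag{11}
$$

for each vertex $z$ of $T$ with $\phi(z)<-\delta h_T$. A cell with such a vertex meets Γ, so (8) applies.

Take $G=T\cap\Omega\cap\{\lambda_z>0\}$ and $\rho=h_T\lambda_z$. For $x\in G$ put

$$
t=\lambda_z(x)/2,\qquad y=x+t(x-z).
$$

The barycentric coordinate of $y$ at $z$ lies in $[t,2t]$. The other coordinates are those of $x$ multiplied by $1+t$. Hence $y\in T$. Two applications of (8) give

$$
m_T\cdot(x-z)\ge(\delta-2\eta)h_T,\qquad \phi(y)\ge\phi(x)+t(\delta-4\eta)h_T\ge t\delta h_T/2 .
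$$

On the simplex $y+\frac{t\delta}{4L}(T-y)\subset T$ we therefore have $\phi>0$ and $t/2\le\lambda_z\le3t$. All its points lie within $2th_T$ of $x$. Its inscribed ball is thus admissible, with $A$ depending only on $\kappa,L,\delta$. Lemma 2(b) gives (11), and (5) follows. ∎

## 4. Smoothing the pressure away from the boundary

### 4.1. Whitney balls

Set $N=1+3C_0$ and $\vartheta=1/(2LN^4)$. Choose a maximal family of points $x_j\in\Omega$ such that the balls $\frac14B_j$ are disjoint, where

$$
B_j=B(x_j,r_j),\qquad r_j=\vartheta\,\phi(x_j),\qquad j=1,2,\dots
$$

By maximality and the Lipschitz bound on φ, the balls $\frac23B_j$ cover Ω. Moreover,

$$
\tfrac12\phi(x_j)\le\phi\le\tfrac32\phi(x_j)\quad\text{on }N^4B_j. \tag{12}
$$

So the balls $N^4B_j$ are compactly contained in Ω. Intersecting ones have comparable radii, and a volume count shows that they have bounded overlap. Let $\{\psi_j\}$ be a partition of unity on Ω with $0\le\psi_j\in C_c^\infty(B_j)$ and $|\nabla\psi_j|\le C/r_j$.

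Call $B_j$ *resolved* if $\mathsf h(x_j)\le2C_0r_j$, and let $J$ be the set of indices of resolved balls. The bound $|\nabla\mathsf h|\le C_0$ has two consequences.

- **(W1)** If $j\notin J$, then $\mathsf h\ge C_0r_j\ge c\phi$ on $B_j$.
- **(W2)** If $j\in J$, $0\le i\le3$, and $T$ meets $N^iB_j$, then $h_T\le3C_0N^ir_j$ and $T\subset N^{i+1}B_j$.

For $q\in W^k$, let $q_j$ be the mean of $q$ on $NB_j$.

### 4.2. Interior stability

The proof of the next lemma is a localized form of Verfürth's argument [14]. It uses the usual bubble test functions, as in [1, Section 6].

**Lemma 6.** *For all $q\in W^k$,*

$$
\sum_{j\in J}\|q-q_j\|^2_{NB_j}\le C\,S(q)^2 .
$$

*Proof.* Let $S_j$ be the supremum in (2) restricted to fields supported in $N^4B_j$. Let $u_q\in V$ represent the functional $v\mapsto(q,\operatorname{div}v)$ in the $H^1(\Omega)$ inner product. Then $S(q)=\|u_q\|_{H^1(\Omega)}$ and $S_j\le\|u_q\|_{H^1(N^4B_j)}$. By bounded overlap, $\sum_{j\in J}S_j^2\le CS(q)^2$. It is therefore enough to prove $\|q-q_j\|_{NB_j}\le CS_j$ for $j\in J$.

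Put $g=1$ in cases (i) and (iii), and $g=\phi/\phi(x_j)$ in case (ii). On $N^4B_j$ we have $1/2\le g\le3/2$ and $|\nabla g|\le C/r_j$. Also $gv\in V$ whenever $v\in X$ is supported in $N^4B_j$.

Let $\mathcal T_j$ be the set of cells meeting $N^2B_j$. By (W2), these cells satisfy $h_T\le Cr_j$ and $\omega_T\subset N^4B_j$.

*Step 1: the gradient of $q$.* For each $T\in\mathcal T_j$ there is $v_T\in X$, supported in $\omega_T$, such that $v_T\cdot\nabla q\ge0$ a.e. and

$$
h_T^2\|\nabla q\|_T^2+h_T^{-2}\|v_T\|^2+\|\nabla v_T\|^2\le C\,(v_T,\nabla q). \tag{13}
$$

For Taylor–Hood elements take

$$
v_T=\sum_{E=[y,z]}\lambda_y\lambda_z\,(t_E\cdot\nabla q)\,t_E,\qquad t_E=z-y,
$$

where $E$ runs over the edges of $T$. This field is continuous, because $t_E\cdot\nabla q$ is single-valued on every face that contains $E$. We have

$$
v_T\cdot\nabla q=\sum_E\lambda_y\lambda_z(t_E\cdot\nabla q)^2 .
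$$

The first term in (13) is bounded by equivalence of norms on $T$. The second is bounded pointwise, and the third by the inverse inequality.

For Bercovier–Pironneau elements, replace $\lambda_y\lambda_z$ by the hat function of the midpoint of $E$. For MINI, take $v_T=h_T^2\big(\prod_{z\in T}\lambda_z\big)\nabla q$. The same arguments give (13).

Let $Y^2=\sum_{T\in\mathcal T_j}(v_T,\nabla q)$ and $v=-g\sum_{T\in\mathcal T_j}v_T$. Then $(q,\operatorname{div}v)\ge Y^2/2$ and $\|v\|_{H^1}\le CY$. Hence $Y\le CS_j$, and

$$
\sum_{T\in\mathcal T_j}h_T^2\|\nabla q\|_T^2\le CS_j^2. \tag{14}
$$

*Step 2: the oscillation of $q$.* Choose $u\in H_0^1(NB_j)^d$ with $\operatorname{div}u=q-q_j$ on $NB_j$ and

$$
r_j^{-1}\|u\|+\|\nabla u\|\le C\|q-q_j\|_{NB_j},
$$

and extend it by zero. Let Π be the Clément operator into $(W^1)^d$ whose nodal values are the means over vertex patches. Put $v=g\,\Pi(u/g)$.

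By (W2), $v$ is supported in the cells of $\mathcal T_j$, so $v\in V$. The standard estimates for Π give

$$
\|v\|_{H^1}^2+\sum_{T\in\mathcal T_j}h_T^{-2}\|u-v\|_T^2\le C\|q-q_j\|^2_{NB_j}.
$$

Using (14), we conclude that

$$
\|q-q_j\|_{NB_j}^2=(q,\operatorname{div}v)-(\nabla q,u-v)\le CS_j\|q-q_j\|_{NB_j}.\qquad∎
$$

### 4.3. Two consequences

**Lemma 7.** *For every $q\in W^k$ there is $p\in W^k$ with*

$$
\|q-p\|\le CS(q),\qquad \|p\|+\|\phi\nabla p\|\le C\|q\|.
$$

*Proof.* Set

$$
p=q-\sum_{j\in J}I^k\big(\psi_j(q-q_j)\big).
$$

By (W2), the $j$-th term is supported in whole cells contained in $NB_j$. On each such cell its $L^2$ norm is at most $C\|q-q_j\|_T$. Bounded overlap and Lemma 6 give $\|q-p\|\le CS(q)$. Since $S(q)\le\sqrt d\,\|q\|$, we also get $\|p\|\le C\|q\|$.

If a cell $T$ meets Γ or an unresolved ball, then $\phi_T\le Ch_T$, by (W1) and the Lipschitz bound on φ. On such a cell Lemma 3 gives $\|\phi\nabla p\|_{T\cap\Omega}\le C\|p\|_{T\cap\Omega}$.

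On every other cell $\sum_{j\in J}\psi_j=1$, so $p=\sum_{j\in J}q_jI^k\psi_j$ there. The function $I^k\psi_j$ is supported in $NB_j$, and $|\nabla I^k\psi_j|\le C/r_j$. By (12),

$$
\phi|\nabla p|\le C\sum_{j\in J}|q_j|\mathbf 1_{NB_j}
$$

on these cells. By bounded overlap and Jensen's inequality, the right side has $L^2$ norm at most $C\|q\|$. ∎

**Lemma 8.** *Let $0<r\le r_*/2$ and $h\le\vartheta r$. For every $q\in W^k$ there is $c_q\in\mathbb R$ with*

$$
\|q-c_q\|_{K_r}\le C_rS(q).
$$

*In case (iii), also $\|q\|_{K_r}\le C_r\big(S(q)+h\|q\|\big)$. Here $C_r$ depends only on $r$ and the data.*

*Proof.* By (12), the balls $B_j$ that meet $K_r$ have $r_j\ge\frac23\vartheta r$. They are therefore resolved, and there are at most $C_r$ of them.

If two of them intersect, then $NB_i\cap NB_j$ contains a ball of radius $\min\{r_i,r_j\}$. Lemma 6 then gives $|q_i-q_j|\le C_rS(q)$. Since $K_r$ is connected, any two of these balls are joined by a chain of intersecting ones. The first claim follows, with $c_q$ equal to any of the corresponding means.

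In case (iii), note that $K_r$ contains a ball of radius $r_*/(2L)$, because $K_{r_*}\ne\emptyset$. Let $f$ be a standard mollifier supported in this ball. Let $u$ be the gradient of its Newtonian potential, so that $\operatorname{div}u=f$ and $\|u\|_{W^{2,\infty}(\mathbb R^d)}\le C$. Since $I^1u\in V$,

$$
|(q,f)|\le|(q,\operatorname{div}I^1u)|+Ch\|q\|\le C\big(S(q)+h\|q\|\big).
$$

The identity $c_q=(q,f)-(q-c_q,f)$ now gives the second claim. ∎

## 5. Proof of the Theorem, and consequences

### 5.1. Proof of the Theorem

Fix $r=\min\{r_*/2,\,1/(16C_1)\}$. Assume that $h\le\vartheta r$ and that $h$ is small enough for Proposition 5. Then $C_1(\phi+h)\le1/8$ on $\Omega\setminus K_r$, so (6) implies

$$
\tfrac18\|p\|^2\le(p,\operatorname{div}v)+C\|p\|^2_{K_r}. \tag{15}
$$

In cases (i) and (ii), replace $q$ by $q-c_q$. This leaves $S(q)$ unchanged. It does not decrease $\|q\|$, since $q$ had mean zero. By Lemma 8, in all three cases we now have

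$$
\|q\|_{K_r}\le C\big(S(q)+h\|q\|\big).
$$

Take $p$ from Lemma 7, and then $v$ from Proposition 5. By (5), $\|v\|_{H^1}\le C\|q\|$. Therefore

$$
(p,\operatorname{div}v)=(q,\operatorname{div}v)+(p-q,\operatorname{div}v)\le CS(q)\|q\|.
$$

Insert this in (15), and use $\|q-p\|\le CS(q)$ on both sides. We obtain

$$
\|q\|^2\le C\big(S(q)\|q\|+S(q)^2+h^2\|q\|^2\big).
$$

For small $h$ the last term is absorbed on the left. Young's inequality gives (2). ∎

### 5.2. Consequences

**Quasi-optimality without parameters.** Let $\mathcal V\times\mathcal Q$ be $H_0^1(\Omega)^d\times L_0^2(\Omega)$ in cases (i) and (ii), and $H^1(\Omega)^d\times L^2(\Omega)$ in case (iii). Let $a$ be a bounded coercive bilinear form on $\mathcal V$, and let $F\in\mathcal V'$. Consider the problem

$$
a(u,v)-(\pi,\operatorname{div}v)=F(v),\qquad(q,\operatorname{div}u)=0\qquad\text{for all }(v,q)\in\mathcal V\times\mathcal Q.
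$$

The pair $V\times Q$, with $Q=W^k|_\Omega\cap\mathcal Q$, is conforming. By (2) and Brezzi's theorem [15], the plain Galerkin method has a unique solution, and

$$
\|u-u_h\|_{H^1(\Omega)}+\|\pi-\pi_h\|\le C_a\inf_{(v,q)\in V\times Q}\big(\|u-v\|_{H^1(\Omega)}+\|\pi-q\|\big).
$$

The constant $C_a$ depends only on the data and on the continuity and coercivity constants of $a$.

For Taylor–Hood elements and $\pi\in H^{k+1}$, the error is $O(h^{k+1})$ in case (iii) if $u\in H^{k+2}$. The same rate holds in case (ii) if $u/\phi\in H^{k+2}$.

**Removal of the ghost penalties from [1, Corollary 1].** In case (i), the test functions belong to $X$ and vanish on Γ. Hence, for $q\in W^k$ with mean zero on Ω,

$$
\beta\|q\|\le\sup_{v\in X}\frac{-(q,\operatorname{div}v)+\int_\Gamma q\,v\cdot n}{\big(\|v\|^2_{H^1(\Omega)}+\int_\Gamma\mathsf h^{-1}|v|^2\big)^{1/2}} .
$$

This is the inf-sup condition for the Nitsche form with both ghost penalties deleted. Boundedness of the Nitsche forms is a separate question and is not asserted.

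**Isoparametric geometry.** Let $\Theta:\Omega\to\Theta(\Omega)$ be bi-Lipschitz, with $\|D\Theta-I\|_\infty\le\varepsilon$. The change of variables alters $(q,\operatorname{div}v)$ by at most $C\varepsilon\|q\|\|\nabla v\|$, and alters the norms by factors $1+O(\varepsilon)$. For small ε, (2) therefore holds on $\Theta(\Omega)$ for the mapped spaces, with constant $\beta/2$. This applies to isoparametric unfitted Taylor–Hood spaces of the kind used in [16].

## 6. Counterexamples

Each example concerns a neighbourhood of the boundary point $0$, in which Ω is a cone. We describe the mesh at unit scale and then shrink it by an arbitrarily small factor. The quotient $(q,\operatorname{div}v)/(\|q\|\|\nabla v\|)$ is invariant under this scaling.

### 6.1. The interior estimate needs mesh assumptions

**Proposition 9.** *There are a smooth planar domain and arbitrarily fine quasi-uniform meshes for which the best constant in (1) is zero. This holds for every pair whose pressure space contains $W^1$ or the piecewise constants.*

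*Proof.* Let $\Omega=\{x_2>0\}$ near $0$. Put

$$
z_\pm=(\pm4,-1),\qquad z_0=(0,4),\qquad y_\pm=(\pm1,1),\qquad y_0=(0,2).
$$

Tile the plane conformingly by congruent copies of the triangle $z_-z_+z_0$. Subdivide this one triangle into

$$
y_-y_+y_0,\qquad z_\pm y_\pm y_0,\qquad z_\pm y_0z_0,\qquad z_-y_-y_+,\qquad z_-z_+y_+ .
$$

The cell $T=y_-y_+y_0$ lies in Ω. Every other cell touching it has a vertex $z_\pm\notin\overline\Omega$. So $T$ touches no other interior cell.

On $\Omega_h^i$ we thus have $\lambda_{y_-}+\lambda_{y_+}+\lambda_{y_0}=\mathbf 1_T$. This nonconstant pressure is orthogonal to $\operatorname{div}H_0^1(\Omega_h^i)^2$. ∎

In particular, fineness and shape regularity do not imply the geometric assumptions of [1], contrary to Remark 1 there. The conditional theorem of [1] is not affected. Our Theorem applies to these meshes.

### 6.2. Continuity of the pressure is needed

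**Proposition 10.** *Let $d=2$ and $\phi=x_2$ near $0$. Suppose that the pressures include the piecewise constants, and that $X$ consists of continuous piecewise polynomials of any fixed degree. Then (2) does not hold uniformly for $V=X|_\Omega\cap H_0^1(\Omega)^2$, nor for $V=(\phi X)|_\Omega$.*

*Proof.* Take uniformly shape-regular meshes that contain the cells

$$
T_\pm=\operatorname{conv}\{(0,\varepsilon),\,(1,-\varepsilon),\,(0,\pm1)\}.
$$

The set $T_-\cap\Omega$ is the triangle with vertices $(0,0)$, $(\frac12,0)$ and $(0,\varepsilon)$. Its area is $\varepsilon/4$. We estimate the flux of $v\in V$ through its three sides.

On the horizontal side $v=0$. The polynomial $v|_{T_+}$ vanishes on the line $x_2=0$, and $T_+\cap\Omega$ contains a fixed ball. Hence $|v|\le C\varepsilon\|\nabla v\|$ on the hypotenuse. On the vertical side, the scaled trace and Friedrichs inequalities on $(0,\varepsilon)^2$ give $\int_0^\varepsilon|v(0,t)|\,dt\le C\varepsilon\|\nabla v\|$.

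Thus $|(\mathbf 1_{T_-},\operatorname{div}v)|\le C\varepsilon\|\nabla v\|$. The function $\mathbf 1_{T_-}$ minus its mean has norm at least $c\varepsilon^{1/2}$. Hence $\beta\le C\varepsilon^{1/2}$. ∎

So, among the planar pairs treated in [1], case (ii) holds precisely for those with continuous pressure.

### 6.3. Flatness cannot be dropped in case (iii)

**Proposition 11.** *There is a Lipschitz polyhedron in $\mathbb R^3$ on which the restricted Taylor–Hood pair with $k=3$ has no uniform inf-sup constant, even on arbitrarily fine quasi-uniform meshes.*

*Proof.* Near $0$, let

$$
\phi=\max\{-x_2,\ -x_3,\ -x_1-|x_2-x_3|\}.
$$

For $m=-(1,1,1)$ we have $m\cdot\nabla\phi=1$, so $\{\phi>0\}$ is a polyhedral Lipschitz cone. Let Ω be a Lipschitz polyhedron that agrees with this cone near $0$.

Divide the unit cube into five tetrahedra, two of which are

$$
T=\operatorname{conv}\{0,e_1,e_2,e_3\},\qquad T'=\operatorname{conv}\{e_1,e_2,e_3,(1,1,1)\}.
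$$

Extend this mesh by reflections. Translate it by $-(\varepsilon,\mu,\mu)$, where $\mu=\varepsilon^{3/2}$. In coordinates attached to the mesh, Ω is locally

$$
\{x_2<\mu\}\cup\{x_3<\mu\}\cup D,\qquad D=\{x_1<\varepsilon-|x_2-x_3|\}.
$$

*The pressure.* Take $q=\lambda_{e_1}\lambda_{e_2}\lambda_{e_3}$. It is supported in $T\cup T'$, where $0\le q\le\min_ix_i$, and it equals $x_1x_2x_3$ on $T$.

The set $R=T\cap D$ has volume of order $\varepsilon^2$. Since $|x_2+x_3-1|\le x_1$ on $T'$, we have $|T'\cap D|\le C\varepsilon^3$. Therefore

$$
c\varepsilon^2\le\|q\|_R\le C\varepsilon^2,\qquad \|q\|_{\Omega\setminus R}\le C(\mu^{3/2}+\varepsilon^{5/2})\le C\varepsilon^{9/4}.
$$

*The velocity.* Let $v\in(W^4)^3$ with $\|\nabla v\|=1$. Subtract a constant so that $v(0)=0$. Each mirror image of $T$ in a coordinate plane contains a fixed ball lying in Ω. Hence $|v|\le C$ on the three coordinate faces of $T$. It follows that on $T$

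$$
v=v_0+x_1x_2x_3\,\ell ,
$$

where $v_0$ has bounded coefficients and ℓ is an affine vector field. Write $|\ell|$ for the norm of its coefficients.

On $T\cap\{x_2<\mu\}\subset\Omega$,

$$
\partial_2v=x_1x_3\,\ell(x_1,0,x_3)+O(1+\mu|\ell|).
$$

So the coefficients of $\ell|_{x_2=0}$ are bounded by $C(\mu^{-1/2}+\mu|\ell|)$. The same holds for $\ell|_{x_3=0}$. These two restrictions determine ℓ, so $|\ell|\le C\mu^{-1/2}$ for small μ. Consequently,

$$
\|\nabla v\|_R\le C|R|^{1/2}\mu^{-1/2}\le C\varepsilon^{1/4}.
$$

Splitting Ω into $R$ and $\Omega\setminus R$ gives $|(q,\operatorname{div}v)|\le C\varepsilon^{9/4}\le C\varepsilon^{1/4}\|q\|$. Hence $\beta\le C\varepsilon^{1/4}$. ∎

## References

1. J. Guzmán, M. Olshanskii, *Inf-sup stability of geometrically unfitted Stokes finite elements*, Math. Comp. 87 (2018), 2091–2112. Numbering follows arXiv:1605.09681.
2. M. Kirchhart, S. Gross, A. Reusken, *Analysis of an XFEM discretization for Stokes interface problems*, SIAM J. Sci. Comput. 38 (2016).
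3. E. Burman, P. Hansbo, *Fictitious domain methods using cut elements: III. A stabilized Nitsche method for Stokes' problem*, ESAIM Math. Model. Numer. Anal. 48 (2014), 859–874.
4. M. A. Fernández, B. Li, M. A. Olshanskii, *Convergence of a CutFEM for fluid–structure interaction with a deforming interface*, arXiv:2608.08140.
5. M. Duprez, V. Lleras, A. Lozinski, *φ-FEM: an optimally convergent and easily implementable immersed boundary method for particulate flows and Stokes equations*, arXiv:2211.07012.
6. E. H. van Brummelen, M. G. Larson, C. V. Verhoosel, H. M. Verhelst, *Skeleton-stabilized CutIGA for the Stokes problem*, arXiv:2611.36607.
7. S. Badia, A. F. Martín, F. Verdugo, *Mixed aggregated finite element methods for the unfitted discretization of the Stokes problem*, SIAM J. Sci. Comput. 40 (2018), B1541–B1576.
8. K. Höllig, U. Reif, J. Wipper, *Weighted extended B-spline approximation of Dirichlet problems*, SIAM J. Numer. Anal. 39 (2001).
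9. V. V. K. Srinivas Kumar, B. V. Rathish Kumar, P. C. Das, *Weighted extended B-spline method for the approximation of the stationary Stokes problem*, J. Comput. Appl. Math. 186 (2006), 335–348.
10. M. Neilan, M. Olshanskii, H. von Wahl, *An unfitted divergence-free higher order finite element method for the Stokes problem*, arXiv:2512.12050.
11. G. Legrain, N. Moës, A. Huerta, *Stability of incompressible formulations enriched with X-FEM*, Comput. Methods Appl. Mech. Engrg. 197 (2008).
12. R. Puppi, *Isogeometric discretizations of the Stokes problem on trimmed geometries*, arXiv:2012.15582.
13. A. Reusken, *Analysis of an extended pressure finite element space for two-phase incompressible flows*, Comput. Vis. Sci. 11 (2008).
14. R. Verfürth, *Error estimates for a mixed finite element approximation of the Stokes equations*, RAIRO Anal. Numér. 18 (1984).
15. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
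16. P. Lederer, C.-M. Pfeiler, C. Wintersteiger, C. Lehrenfeld, *Higher order unfitted FEM for Stokes interface problems*, arXiv:1605.04085.
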